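\documentclass[reqno]{amsart}
\usepackage{amssymb,enumitem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\eq}{\approx}
\newcommand{\bo}{\Box}
\newcommand{\di}{\Diamond}
\newcommand{\ut}{\mathrm{e}}
\newcommand{\zr}{\mathrm{f}}
\newcommand{\ld}{\backslash}
\newcommand{\ep}{\varepsilon}
\newcommand{\ent}{\vartriangleleft}
\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\cls}[1]{\mathsf{#1}}
\newcommand{\FL}{\cls{FL}}
\newcommand{\mFL}{\cls{mFL}}
\newcommand{\fosc}[1]{\vDash^{\forall}_{#1}}
\DeclareMathOperator{\val}{val}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\title[One-variable fragments without exchange]{One-variable fragments of first-order logics without exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}

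\begin{document}

\begin{abstract}
Cintula, Metcalfe, and Tokuda proved that S5-like axioms are complete for the one-variable fragment of the first-order logic based on any variety with the superamalgamation property. They conjectured that, for valid equations, this extends to the full Lambek calculus FL. We determine how far their theorem reaches among the basic substructural logics without exchange. It extends to the Lambek calculus, with or without weakening, for both validity and consequence. It fails as soon as either lattice connective is added, and the conjecture is false. Indeed, the one-variable fragment of first-order FL corresponds to a variety that has no axiomatization in finitely many variables. Such axiomatizations are also impossible in the presence of weakening, contraction, a knotted rule, or involutive negation. Hence the one-variable fragment of a basic first-order substructural logic is finitely axiomatizable if and only if exchange is derivable.
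\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

A first-order formula with unary predicates and a single variable can be read as a modal formula, with $\bo$ and $\di$ standing for the quantifiers. Classical logic then becomes $\mathrm{S5}$~\cite{Hal55}, and intuitionistic logic becomes $\mathrm{MIPC}$~\cite{Bul66}. These completeness results are not automatic, because a proof of a one-variable formula may need to speak about several individuals at once.

The most general result of this kind is due to Cintula, Metcalfe, and Tokuda~\cite{CMT24} (see also~\cite{Tok24}), and builds on work of Bezhanishvili and Harding~\cite{BH02}. They associate with each variety $\cls V$ of algebras with a lattice reduct a variety $\cls{mV}$ defined by S5-like axioms. Their main theorem states that if $\cls V$ has the superamalgamation property, then every member of $\cls{mV}$ is an algebra of functions, so that $\cls{mV}$ axiomatizes the one-variable fragment of the first-order logic based on $\cls V$ \cite[Theorem~4.1, Corollary~4.2]{CMT24}. Related results are known for ortholattices~\cite{LM25} and for modal predicate logics~\cite{SS23,BK24}.

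The theorem covers all the basic substructural logics with exchange. It does not cover the full Lambek calculus FL, whose algebras lack even the amalgamation property~\cite{JS25}. In \cite[Section~6]{CMT24}, the authors propose weakening their hypothesis to the super generalized amalgamation property, which corresponds to Craig interpolation and holds for FL. They conjecture that completeness for FL would then hold for valid equations, though not for consequences. We settle this question and identify the fragments of FL to which the theorem does extend.

After fixing notation in Section~\ref{s:logics}, we give in Section~\ref{s:criterion} a necessary and sufficient condition for a member of $\mFL$ to be an algebra of functions. The condition concerns words whose letters are coloured by individuals, and involves no amalgamation hypothesis. It implies that the one-variable fragment of first-order FL corresponds to a variety. So equational axioms that are complete for its valid equations are also complete for its consequences.

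In Section~\ref{s:lambek}, we show that the condition can always be met if the lattice operations are disregarded. This extends the representation and completeness theorems of~\cite{CMT24} to the Lambek calculus, with or without weakening.

In Section~\ref{s:counter}, we refute the conjecture. The inequality
\[
\di p\cdot q\cdot\bo(r\lor s)\ \le\ \di(p\cdot\di q\cdot r)\ \lor\ (\di p\cdot q\cdot\di s)
\]
is valid in first-order FL, but fails in a finite member of $\mFL$. In its first-order proof, factors concerning two individuals alternate, and a case distinction decides which individual matters. Longer alternations give an infinite sequence of such inequalities.

In Section~\ref{s:nonaxiom}, we use this sequence to prove that no axioms or rules in a bounded number of variables can restore completeness. This holds for FL and for its extensions with weakening, contraction, a knotted rule, or involutive negation. Together with~\cite{CMT24}, it decides finite axiomatizability for every basic substructural logic. Section~\ref{s:concluding} lists some remaining questions.

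\section{First-order logics without exchange}\label{s:logics}

A \emph{Lambek algebra} is a structure $\langle A,\le,\cdot,\ld,/,\ut,\zr\rangle$ such that $\le$ is a partial order, $\langle A,\cdot,\ut\rangle$ is a monoid, $\zr\in A$, and
\[
ab\le c\iff b\le a\ld c\iff a\le c/b .
\]
Multiplication then preserves all existing joins in each argument. An \emph{FL-algebra} is a lattice-ordered Lambek algebra, with $\land$ and $\lor$ added to the signature. For $S\subseteq\{\mathsf e,\mathsf c,\mathsf i,\mathsf o\}$, let $\FL_S$ be the variety of FL-algebras satisfying the corresponding laws
\[
(\mathsf e)\ \ pq\eq qp,\qquad(\mathsf c)\ \ p\le p^2,\qquad(\mathsf i)\ \ p\le\ut,\qquad(\mathsf o)\ \ \zr\le p.
\]
These varieties correspond to the \emph{basic substructural logics}~\cite{GJKO07}. As usual, $\FL=\FL_\emptyset$ and $\cls{FL_w}=\FL_{\{\mathsf i,\mathsf o\}}$.

We write one-variable formulas in modal notation throughout. Given an FL-algebra $\alg L$, an \emph{$\alg L$-structure} consists of a non-empty set $W$ and functions $\|\alpha\|\colon W\to L$, one for each formula $\alpha$, such that connectives are computed pointwise and
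\[
\|\bo\alpha\|(w)=\bigwedge_{w'\in W}\|\alpha\|(w'),\qquad\|\di\alpha\|(w)=\bigvee_{w'\in W}\|\alpha\|(w').
\]
The structure satisfies $\alpha\le\beta$ if $\|\alpha\|\le\|\beta\|$ pointwise. For $\cls K\subseteq\FL$ and a set $T$ of inequalities, we write $T\fosc{\cls K}\alpha\le\beta$ if every structure over a member of $\cls K$ that satisfies $T$ also satisfies $\alpha\le\beta$. When a lattice connective is present, inequalities and equations are interchangeable.

An \emph{m-Lambek algebra} is a Lambek algebra $\alg A$ with order-preserving operations $\bo$ and $\di$ satisfying
\[
\bo p\le p\le\di p,\qquad\bo\di p\eq\di p,\qquad\di\bo p\eq\bo p,
\]
and $\bo({\star}(\bo p_1,\dots,\bo p_l))\eq{\star}(\bo p_1,\dots,\bo p_l)$ for each ${\star}\in\{\cdot,\ld,/,\ut,\zr\}$. Equivalently, there is a subalgebra $\bo\alg A$ such that, for each $a\in A$, its greatest element below $a$ is $\bo a$ and its least element above $a$ is $\di a$. If $\alg A$ is lattice-ordered, then $\bo A$ is automatically a sublattice. So, by \cite[Theorem~3.5]{CMT24}, the variety $\cls{mV}$ consists of the m-Lambek algebras whose reduct belongs to $\cls V\subseteq\FL$.

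For $a\in A$ and $c\in\bo A$, we have $a\le\di(ac)/c\in\bo A$. This and its mirror image yield
\begin{equation}\label{e:frob}
\di a\cdot c\le\di(ac)\qquad\text{and}\qquad c\cdot\di a\le\di(ca).
\end{equation}

A \emph{representation} of an m-Lambek algebra $\alg A$ in an FL-algebra $\alg L$ is a non-empty family of maps $h_w\colon A\to L$ ($w\in W$) preserving $\cdot,\ld,/,\ut,\zr$ such that
\begin{gather*}
a\le b\iff h_w(a)\le h_w(b)\text{ for all }w\in W,\\
h_w(\bo a)=\bigwedge_{w'\in W}h_{w'}(a),\qquad h_w(\di a)=\bigvee_{w'\in W}h_{w'}(a).
\end{gather*}
For $\alg A\in\mFL$, the representation is \emph{additive} if the maps also preserve $\land$ and $\lor$. We call $\alg A$ \emph{$\cls K$-functional} if it has an additive representation in a member of $\cls K$. Unwinding the definitions shows that $\fosc{\cls K}$ is the consequence relation of the class of $\cls K$-functional algebras \cite[Proposition~3.7]{CMT24}. If $\cls V$ is a variety, then every $\cls V$-functional algebra belongs to $\cls{mV}$ \cite[Proposition~3.6]{CMT24}.

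\section{A criterion for representability}\label{s:criterion}

Let $\alg A$ be an m-Lambek algebra. A \emph{letter} is a pair $a^y$ consisting of an element $a\in A$ and a \emph{colour} $y\in\N$. It is to be read as ``$a$ holds of the individual $y$''. We use $t$ for letters, $u,v,v'$ for finite words of letters, and $\ep$ for the empty word. A \emph{coloured entailment} on $\alg A$ is a relation $\ent$ between words and letters such that:
\begin{enumerate}[label=(C\arabic*),itemsep=1mm]
\item $a^y\ent b^y$ if and only if $a\le b$.
\item If $u\ent a^y$ and $va^yv'\ent t$, then $vuv'\ent t$.
\item $va^yb^yv'\ent t\iff v(ab)^yv'\ent t$, and $vv'\ent t\iff v\ut^yv'\ent t$.
\item $a^yu\ent b^y\iff u\ent(a\ld b)^y$, and $ua^y\ent b^y\iff u\ent(b/a)^y$.
\item $c^y\ent c^z$ for all $c\in\bo A$.
\item If $u\ent a^y$ and $y$ does not occur in $u$, then $u\ent(\bo a)^y$.
\item If $va^yv'\ent t$ and $y$ does not occur in $v,v',t$, then $v(\di a)^yv'\ent t$.
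\end{enumerate}
For $\alg A\in\mFL$, we call $\ent$ \emph{additive} if also:
\begin{enumerate}[label=(C\arabic*),start=8]
\item If $u\ent a^y$ and $u\ent b^y$, then $u\ent(a\land b)^y$. If $va^yv'\ent t$ and $vb^yv'\ent t$, then $v(a\lor b)^yv'\ent t$.
\end{enumerate}

The algebra constructed in the next proof is the usual algebra of closed sets of a residuated frame~\cite{GJKO07,GJ13}.

\begin{theorem}\label{t:criterion}
An m-Lambek algebra $\alg A$ has a representation if and only if it has a coloured entailment. An algebra $\alg A\in\mFL$ has an additive representation if and only if it has an additive coloured entailment. In both cases the representation can be chosen so that each $h_w$ is an order-embedding, $\alg L$ is complete, and $\alg L$ satisfies whichever of $(\mathsf i)$ and $(\mathsf o)$ hold in $\alg A$.
\end{theorem}

\begin{proof}
Given a representation, let $a_1^{y_1}\cdots a_l^{y_l}\ent b^z$ mean that
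\[
h_{\pi(y_1)}(a_1)\cdots h_{\pi(y_l)}(a_l)\le h_{\pi(z)}(b)\quad\text{for every }\pi\colon\N\to W.
\]
Conditions (C1)--(C5) are immediate, as is (C8) in the additive case. For (C6) and (C7), let $\pi(y)$ range over $W$ while keeping the other values of $\pi$ fixed, and recall that multiplication preserves existing joins.

Conversely, let $\ent$ be a coloured entailment. Call a set of words \emph{basic} if it has the form $\{u\mid vuv'\ent t\}$, and \emph{closed} if it is an intersection of basic sets. Let $\gamma$ be the associated closure operator. If $Y$ is basic, then so are $\{u\mid vu\in Y\}$ and $\{u\mid uv\in Y\}$. Hence $\gamma$ is a nucleus, and the closed sets form a complete residuated lattice $\alg L$. Meets in $\alg L$ are intersections, joins are closures of unions, the product is $\gamma(XY)$, the unit is $\gamma\{\ep\}$, and
\[
X\ld Y=\{u\mid Xu\subseteq Y\},\qquad Y/X=\{u\mid uX\subseteq Y\}.
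\]

For $y\in\N$, define $h_y(a):=\{u\mid u\ent a^y\}$. By (C1) and (C2), $h_y(a)=\gamma\{a^y\}$ and $h_y$ is an order-embedding. It preserves $\cdot$ and $\ut$ by (C3). By (C4),
\[
h_y(a)\ld h_y(b)=\{u\mid a^yu\ent b^y\}=h_y(a\ld b),
\]
and similarly for $/$. If (C8) holds, then $h_y$ preserves $\land$ and $\lor$. By (C5), the maps $h_y$ agree on $\bo A$, and we interpret $\zr$ in $\alg L$ as their common value at $\zr$.

If $u\in\bigcap_yh_y(a)$, then (C6), applied to a colour absent from $u$, gives $u\in h_0(\bo a)$. If a basic set contains every $a^y$, then by (C7) it contains some $(\di a)^y$, and so includes $h_0(\di a)$. Since $\bo a\le a\le\di a$, it follows that $h_0(\bo a)=\bigwedge_yh_y(a)$ and $h_0(\di a)=\bigvee_yh_y(a)$.

If $(\mathsf i)$ holds in $\alg A$, then $a^y\ent\ut^y$ for all $a$. So $vv'\ent t$ implies $vuv'\ent t$ for all $u$, and $\gamma\{\ep\}$ is the top of $\alg L$. Suppose finally that $(\mathsf o)$ holds, so that $\zr$ is absorbing. Then $u\ent b^z$ for every word $u$ of colour $z$ containing $\zr^z$, by (C1) and (C3). Since always $a^y\ent(\di a)^z$, condition (C2) gives $v\zr^yv'\ent b^z$ for arbitrary $v,v'$. So $h_y(\zr)$ is the bottom of $\alg L$.
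\end{proof}

\begin{corollary}\label{c:variety}
For $S\subseteq\{\mathsf i,\mathsf o\}$, the $\FL_S$-functional algebras form a variety. Hence any set of equations that axiomatizes the valid equations of $\fosc{\FL_S}$ also axiomatizes its consequences.
\end{corollary}

\begin{proof}
By Theorem~\ref{t:criterion}, it suffices to consider $S=\emptyset$. Closure under subalgebras is clear. For direct products, take the product of the algebras $\alg L$ and the product of the sets $W$.

Now let $\ent$ be an additive coloured entailment on $\alg A$, and let $\theta$ be a congruence of $\alg A$, with classes $[a]$. The set $F:=\{c\in\bo A\mid c\le\ut,\ [c]=[\ut]\}$ is closed under products, and
\begin{equation}\label{e:cong}
[a]\le[b]\iff ca\le b\text{ for some }c\in F\iff ac\le b\text{ for some }c\in F.
\end{equation}
Indeed, if $[a]\le[b]$, then $\bo((b/a)\land\ut)$ and $\bo((a\ld b)\land\ut)$ are suitable witnesses.

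Write $u\ent't$ if $u'\ent t$ for some word $u'$ obtained from $u$ by inserting letters $c^y$ with $c\in F$. For $c\in F$ and $a\in A$, \eqref{e:cong} provides $c',c''\in F$ with $c'a\le ac$ and $ac''\le ca$. By (C1)--(C3) and (C5), an inserted letter can therefore be recoloured, and can be moved past a neighbour at the cost of changing it within $F$. So we may always assume that exactly one letter is inserted, at a place and with a colour of our choice.

It follows that $\ent'$ inherits (C2)--(C8) from $\ent$. For (C4), place the inserted letter between $a^y$ and $u$. For (C6) and (C7), give it a colour other than $y$. For (C3) and (C8), place it at the left end, using in (C8) the product of the two inserted elements. By~\eqref{e:cong}, $a^y\ent'b^y$ if and only if $[a]\le[b]$. Hence, by (C2), $\ent'$ induces an additive coloured entailment on the quotient of $\alg A$ by $\theta$.
\end{proof}

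\section{A completeness theorem for the Lambek calculus}\label{s:lambek}

Fix an m-Lambek algebra $\alg A$. In this section, $\ent$ is the least relation between words and letters that is closed under the following rules:
\begin{enumerate}[label=(R\arabic*),itemsep=1mm]
\item $a^y\ent a^y$ and $\ep\ent\ut^y$.
\item If $u\ent a^y$ and $v\ent b^y$, then $uv\ent(ab)^y$.
\item If $u\ent a^y$ and $a\le b$, then $u\ent b^y$.
\item If $u\ent c^y$ and $c\in\bo A$, then $u\ent c^z$.
\end{enumerate}
Forgetting the colours in a derivation, we see that
\begin{equation}\label{e:forget}
a_1^{y_1}\cdots a_l^{y_l}\ent b^z\quad\Longrightarrow\quad a_1\cdots a_l\le b.
\end{equation}
The next lemma, which we also use in its mirror image form, detaches the last letter of a word. It is in the spirit of Roorda's interpolation lemma for the Lambek calculus~\cite{Roo91}.

\begin{lemma}\label{l:last}
Suppose that $ua^y\ent b^z$.
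\begin{enumerate}[label=(\alph*)]
\item If $y=z$, then $u\ent(b/a)^y$.
\item If $y\ne z$, then there exist a factorization $u=u_1u_2$ and elements $d\in A$, $c\in\bo A$ such that $u_1\ent d^z$, $u_2\ent(c/a)^y$, and $dc\le b$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove both claims by induction on the derivation. For (R1), use $\ut\le a/a$. The case of (R3) is immediate.

Suppose that (R2) is applied to $v_1\ent b_1^z$ and $v_2\ent b_2^z$, so that $b=b_1b_2$. If $v_2$ is empty, then $b_1\le b$ by~\eqref{e:forget}, and the induction hypothesis for the first premise suffices. Otherwise, apply the induction hypothesis to the second premise. For (a), use $b_1(b_2/a)\le b/a$. For (b), replace $u_1$ and $d$ by $v_1u_1$ and $b_1d$.

Suppose that (R4) is applied to $ua^y\ent b^{z'}$, where $b\in\bo A$. If $z'=y$, then $u\ent(b/a)^y$ by the induction hypothesis. If $z'\neq y$, take $u_1,u_2,d,c$ as in (b) for this premise. Then $d\le b/c\in\bo A$, so $u_1\ent(b/c)^y$. Since $(b/c)(c/a)\le b/a$, again $u\ent(b/a)^y$. This gives (a), and it gives (b) with $u_1=\ep$, $d=\ut$, and $c=b$.
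\end{proof}

\begin{theorem}\label{t:lambek}
Every m-Lambek algebra $\alg A$ has a representation in a complete FL-algebra that satisfies whichever of $(\mathsf i)$ and $(\mathsf o)$ hold in $\alg A$.
\end{theorem}

\begin{proof}
By Theorem~\ref{t:criterion}, it suffices to show that $\ent$ is a coloured entailment. Condition (C1) follows from (R1), (R3), and~\eqref{e:forget}, and (C5) follows from (R1) and (R4). For (C2), take a derivation of $va^yv'\ent t$ and replace the leaf introducing the displayed letter by a derivation of $u\ent a^y$. Condition (C4) follows from Lemma~\ref{l:last}(a) in one direction and from (R1)--(R3) in the other.

The right-to-left implications in (C3) follow from (C2). Since $\ut^y\ent\ut^z$ for all $z$, a letter $\ut^y$ can be added on either side of any leaf, so $vv'\ent t$ implies $v\ut^yv'\ent t$. We prove that $va^yb^yv'\ent t$ implies $v(ab)^yv'\ent t$ by induction on the derivation. The only case not covered by the induction hypothesis is an application of (R2) to
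\[
va^y\ent b_1^z\qquad\text{and}\qquad b^yv'\ent b_2^z .
\]
If $y=z$, then $v\ent(b_1/a)^y$ and $v'\ent(b\ld b_2)^y$, and we use $(b_1/a)ab(b\ld b_2)\le b_1b_2$. If $y\ne z$, then Lemma~\ref{l:last}(b) gives $v=v_1v_2$, $v'=v_2'v_1'$, and $c,c'\in\bo A$ with
\[
v_1\ent d^z,\qquad v_2\ent(c/a)^y,\qquad v_2'\ent(b\ld c')^y,\qquad v_1'\ent(d')^z,
\]
where $dc\le b_1$ and $c'd'\le b_2$. Then $v_2(ab)^yv_2'\ent(cc')^y$. Since $cc'\in\bo A$, rule (R4) changes the colour on the right to $z$. Now (R2) and (R3) give $v(ab)^yv'\ent(b_1b_2)^z$.

Condition (C6) follows by induction on the derivation of $u\ent a^y$, using $\bo\ut=\ut$ and $\bo b_1\cdot\bo b_2\le\bo(b_1b_2)$. The case of (R4) is trivial, as then $\bo a=a$.

For (C7), we prove by induction that if $va^yv'\ent b^z$ and $y$ does not occur in $v,v'$, then
\[
v(\di a)^yv'\ent b^z\ \text{ if }z\ne y,\qquad v(\di a)^yv'\ent(\di b)^y\ \text{ if }z=y.
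\]
All cases are immediate except (R2) with $z=y$. By symmetry, let the premises be $va^yv_1\ent b_1^y$ and $v_2\ent b_2^y$. The induction hypothesis and (C6) give $v(\di a)^yv_1v_2\ent(\di b_1\cdot\bo b_2)^y$. By~\eqref{e:frob}, $\di b_1\cdot\bo b_2\le\di(b_1b_2)$, as required.
\end{proof}

\begin{corollary}\label{c:lambek}
Let $S\subseteq\{\mathsf i,\mathsf o\}$, and let $T\cup\{\alpha\le\beta\}$ be a set of inequalities in which $\land$ and $\lor$ do not occur. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $T\fosc{\FL_S}\alpha\le\beta$.
\item $\alpha\le\beta$ follows from $T$ in all m-Lambek algebras satisfying the laws in $S$.
\item $\alpha\le\beta$ follows from $T$ in $\mFL_S$.
\end{enumerate}
\end{corollary}

\begin{proof}
Clearly (ii) implies (iii), and (iii) implies (i). Suppose that an evaluation $g$ in $\alg A$ refutes (ii), and represent $\alg A$ in $\alg L\in\FL_S$ by Theorem~\ref{t:lambek}. Since $\alg L$ is complete, $\|p\|(w):=h_w(g(p))$ defines an $\alg L$-structure. By induction, $\|\varphi\|(w)=h_w(g(\varphi))$ for every formula $\varphi$ without $\land$ and $\lor$. So this structure refutes (i).
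\end{proof}

\section{A family of counterexamples}\label{s:counter}

Fix $k\ge1$. Taking products in increasing order of $i$, define
\begin{align*}
\lambda&:=\di p\cdot\prod_{i=1}^k\big(q_i\cdot\bo(r_i\lor s_i)\big),\\
\mu_0&:=\di\Big(p\cdot\prod_{i=1}^k(\di q_i\cdot r_i)\Big),\\
\mu_j&:=\di p\cdot\prod_{i=1}^k(q_i\cdot\di\delta_{ij})\qquad(1\le j\le k),
\end{align*}
where $\delta_{jj}:=s_j$ and $\delta_{ij}:=r_i\lor s_i$ for $i\ne j$. Let $(\mathrm E_k)$ be the inequality
\[
\lambda\le\mu_0\lor\mu_1\lor\dots\lor\mu_k .
\]
The inequality displayed in the introduction is $(\mathrm E_1)$.

\begin{lemma}\label{l:valid}
$(\mathrm E_k)$ holds in every structure over an FL-algebra.
\end{lemma}

\begin{proof}
Write $\alpha(w)$ for $\|\alpha\|(w)$, and fix $w\in W$. Since multiplication preserves existing joins, it suffices to bound, for each $w'\in W$, the element
\[
p(w')\cdot\prod_{i=1}^k\Big(q_i(w)\cdot\big(r_i(w')\lor s_i(w')\big)\Big).
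\]
This is a join of $2^k$ products. The product that selects every $r_i(w')$ lies below $\mu_0(w)$, and any product that selects $s_j(w')$ lies below $\mu_j(w)$.
\end{proof}

We now build a countermodel from strings of length $n:=2k+1$. Call $1,\dots,n$ \emph{positions} and $0,\dots,n$ \emph{cut points}. Let $J$ be a set of cut points containing $0$ and $n$. A \emph{$J$-interval} is a set of positions $(i,j]$ with $i<j$ in $J$. It is \emph{full} if it is $(0,n]$, and \emph{proper} otherwise. A \emph{segment} is a function from a proper $J$-interval to $\{0,1\}$. A sequence of intervals, or of segments, is \emph{consecutive} if each member begins where its predecessor ends.

Let $\Omega:=\{\circ,\bullet\}$, and for $\sigma\in\{0,1\}^n$ define
\[
\tau(\sigma):=\begin{cases}
\emptyset&\text{if $\sigma_i=1$ for all odd $i$,}\\
\{\circ\}&\text{if $\sigma_i=1$ for all even $i$, and $\sigma_j=0$ for some odd $j>1$,}\\
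\Omega&\text{otherwise.}
\end{cases}
\]
The set $M_J$ of \emph{atoms} consists of the segments, the two members of $\Omega$, and a further element $\iota$. The product of two atoms is a set of atoms:
\begin{itemize}
\item $\iota\cdot m=m\cdot\iota=\{m\}$;
\item two consecutive segments with concatenation $\sigma$ have product $\{\sigma\}$ if the domain of $\sigma$ is proper, and $\tau(\sigma)$ if it is full;
\item all other products are empty.
\end{itemize}
Extend this product to subsets of $M_J$ by taking unions. It is associative: under either bracketing, a product of three atoms other than $\iota$ is empty unless they are consecutive segments, in which case it is determined by their concatenation. So the subsets of $M_J$ form a finite FL-algebra with $\ut=\{\iota\}$ and $\zr=\emptyset$.

Preorder $M_J$ by comparing segments with the same domain pointwise and declaring $\circ\preceq\bullet\preceq\circ$. Let $\di a$ be the downset generated by $a\subseteq M_J$, and let $\bo a$ be the largest downset contained in $a$. Denote the resulting algebra by $\alg A_J$, and write $\alg A_*$ when $J$ contains every cut point.

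\begin{lemma}\label{l:AJ}
$\alg A_J\in\mFL$.
\end{lemma}

\begin{proof}
The downsets form a sublattice containing $\ut$ and $\zr$. They are closed under products, because segments are ordered pointwise and $\tau(0\cdots0)=\Omega$.

To see that $a\ld b$ is a downset whenever $a$ and $b$ are, let $m'\preceq m\in a\ld b$ and $m_1\in a$. We need $m_1\cdot m'\subseteq b$. This is clear unless $m_1,m$ are consecutive segments with full concatenation. In that case, the zero segment $m_0\preceq m_1$ belongs to $a$, so $m_0\cdot m\subseteq b$. This product is non-empty, since position $1$ is odd and has digit $0$. Hence $\Omega\subseteq b$, as required. The argument for $b/a$ is symmetric, since position $n$ is also odd.
\end{proof}

\begin{theorem}\label{t:false}
$(\mathrm E_k)$ fails in $\alg A_*$. In particular, $\mFL$ does not satisfy all valid equations of the one-variable fragment of first-order FL.
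\end{theorem}

\begin{proof}
Let $0_i$ and $1_i$ be the two segments with domain $\{i\}$. Evaluate
\[
p=\{1_1\},\qquad q_i=\{1_{2i}\},\qquad r_i=\{1_{2i+1}\},\qquad s_i=\{0_{2i+1}\}.
\]
Then $\di p=\{0_1,1_1\}$, and both $s_i$ and $r_i\lor s_i$ are downsets. So $\lambda$ includes $\tau(011\cdots1)=\Omega$. The first two clauses in the definition of $\tau$ give $\mu_0=\emptyset$ and $\mu_j=\{\circ\}$ for $j\ge1$.
\end{proof}

Since FL has Craig interpolation \cite[Chapter~5]{GJKO07}, the super generalized amalgamation property cannot replace superamalgamation in \cite[Corollary~4.2]{CMT24}, even for valid equations. The next result shows that the counterexample depends on every one of its cut points.

\begin{proposition}\label{p:omit}
If $J$ omits a cut point, then $\alg A_J$ is $\FL$-functional.
\end{proposition}

\begin{proof}
We define a value $\val_z(u)\subseteq M_J$ for each word $u$ and colour $z$, and show that
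\[
u\ent b^z\ :\Longleftrightarrow\ \val_z(u)\subseteq b
\]
is an additive coloured entailment. The value of $a_1^{y_1}\cdots a_l^{y_l}$ is the union of the values of the \emph{atomic words} $m_1^{y_1}\cdots m_l^{y_l}$ with $m_i\in a_i$.

A non-empty atomic word of consecutive segments determines a \emph{coloured string} $\xi$, which gives a digit and a colour to each position of a $J$-interval. Call a position \emph{$y$-fixed} if it has digit $1$ and colour $y$. Call a full coloured string \emph{blocked} if, for some $y$, all its odd positions are $y$-fixed. Let $\rho_z(\xi)$ be the set of uncoloured strings obtained from $\xi$ by lowering to $0$ any number of digits whose colour is not $z$.

To compute $\val_z$ on an atomic word, first delete all occurrences of $\iota$. The value is then:
\begin{itemize}
\item $\{\iota\}$, if nothing remains;
\item $\{m\}$ or $\Omega$, according as $y=z$ or not, if just one letter $m^y$ remains and $m\in\Omega$;
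\item $\rho_z(\xi)$, if a proper coloured string $\xi$ remains;
\item $\bigcup\{\tau(\sigma)\mid\sigma\in\rho_z(\xi)\}$, if an unblocked full coloured string $\xi$ remains;
\item $\emptyset$ in all other cases.
\end{itemize}
If $\xi$ is full and unblocked, then some odd position is not $z$-fixed. So $\circ\in\val_z(\xi)$, and, by the definition of $\tau$, we have $\bullet\in\val_z(\xi)$ if and only if one of the following holds:
\begin{enumerate}[label=(\Alph*)]
\item some even position is not $z$-fixed;
\item position $1$ is not $z$-fixed, and all other odd positions have digit $1$.
\end{enumerate}

\emph{Conditions \textup{(C1)}, \textup{(C5)}, and \textup{(C8)}.} These hold because $\val_z(a^z)=a$, $\val_z(a^y)=\di a$ for $y\ne z$, and $\val_z$ preserves unions in each letter. The last fact also lets us check the remaining conditions on atomic words.

\emph{Condition \textup{(C3)}.} Occurrences of $\iota$ are ignored. Merging two consecutive segments of the same colour into a segment does not change the coloured string. Suppose that two segments of colour $y$ have a full concatenation $\sigma$. If another atom different from $\iota$ is present, the value is empty before and after merging. If not, the value before and after merging is $\tau(\sigma)$ for $y=z$, and $\di\tau(\sigma)$ for $y\ne z$. For any other pair of atoms different from $\iota$, both values are empty.

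\emph{Condition \textup{(C4)}.} By symmetry, we show only that $\val_z(um^z)=\val_z(u)\cdot\{m\}$. This is clear if $m=\iota$ or $u$ has no atom other than $\iota$. Otherwise, both sides are empty unless $u$ determines a proper coloured string $\xi$ and $m$ is a segment that follows it. Then $\rho_z(\xi m^z)$ consists of the members of $\rho_z(\xi)$ concatenated with $m$. If $\xi m^z$ is full, then its last position is odd and has colour $z$. So it can be blocked only by $z$, in which case $\tau$ is empty throughout $\rho_z(\xi m^z)$. The equality follows.

\emph{Condition \textup{(C6)}.} Inspecting the clauses above shows that $\di\val_z(u)$ does not depend on $z$, and that it equals $\val_y(u)$ whenever $y$ does not occur in $u$.

\emph{Condition \textup{(C7)}.} Let $m'\preceq m$, and suppose that $y\ne z$ does not occur in $v,v'$. We need $\val_z(v(m')^yv')\subseteq\val_z(vm^yv')$. The two values are equal unless $m$ is a segment. Passing from a segment $m'$ to $m$ can only enlarge $\rho_z$. Nor does it affect whether a full string is blocked: positions $1$ and $n$ do not both have colour $y$, and the fixed positions of the other colours are unchanged.

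\emph{Condition \textup{(C2)}.} It suffices to prove, for atomic words $u,v,v'$ without occurrences of $\iota$, that
\begin{equation}\label{e:cut}
\val_z(vuv')\subseteq\val_z\big(v\,(\val_y(u))^y\,v'\big).
\end{equation}
This is clear if $u$ is empty. If $v$ and $v'$ are empty, the right side is $\val_z(u)$ for $y=z$, and is $\di\val_y(u)=\di\val_z(u)$ for $y\ne z$. In the remaining cases, the left side is empty unless $vuv'$ determines a coloured string $\xi$ and $u$ determines a proper substring $\eta$. For $\sigma\in\rho_y(\eta)$, let $\xi[\sigma]$ result from $\xi$ by replacing $\eta$ with $\sigma$, coloured $y$. The right side of~\eqref{e:cut} is the union of the sets $\val_z(\xi[\sigma])$.

Suppose that $\xi$ is proper. If $y=z$, this union equals $\rho_z(\xi)$. If $y\ne z$, then $\rho_z(\xi)\subseteq\rho_z(\xi[\sigma])$, where $\sigma$ has the same digits as $\eta$.

Suppose now that $\xi$ is full. We may assume that it is unblocked. Obtain $\sigma'$ from $\eta$ by lowering every digit whose colour is not $y$. For each colour, every fixed position of $\xi[\sigma']$ is also fixed, with that colour, in $\xi$. So $\xi[\sigma']$ is unblocked and its value contains $\circ$. We are done unless $\bullet$ belongs to $\val_z(\xi)$ but not to $\val_z(\xi[\sigma'])$.

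In that case, all even positions are $z$-fixed in $\xi[\sigma']$, hence also in $\xi$. So $\xi$ satisfies (B). Let $\sigma''\in\rho_y(\eta)$ have the digits of $\eta$, except that it agrees with $\sigma'$ at position $1$, if this position lies in its domain. Then $\xi[\sigma'']$ satisfies (B), and in particular it is not blocked by $z$. It has the same colours as $\xi[\sigma']$, so its even positions have colour $z$. If it were blocked by another colour, then any two adjacent positions would have different colours. But the two positions next to a cut point outside $J$ lie in the same segment, and so have the same colour. Hence $\xi[\sigma'']$ is unblocked, and $\bullet\in\val_z(\xi[\sigma''])$.
\end{proof}

\section{A non-axiomatizability theorem}\label{s:nonaxiom}

We use a strategy familiar from relation algebras~\cite{Jon91}: we exhibit non-representable algebras whose subalgebras with few generators are representable. The algebra $\alg A_*$ is not yet suitable, because a single element can involve all the cut points. We therefore rearrange it so that each element involves at most one interval.

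Let $\cls C$ be the variety of FL-algebras satisfying $\zr\le p\le p^2\eq p^3$. Let $\cls{CyInFL}$ be the variety of cyclic involutive FL-algebras, defined by $p\ld\zr\eq\zr/p$ and $(p\ld\zr)\ld\zr\eq p$.

\begin{lemma}\label{l:small}
Let $\cls V\in\{\cls C,\cls{FL_w},\cls{CyInFL}\}$ and $k\ge1$. There is an algebra in $\cls{mV}$ that fails $(\mathrm E_k)$ and whose subalgebras generated by fewer than $k/2$ elements are all $\cls V$-functional.
\end{lemma}

\begin{proof}
\emph{The variety $\cls C$.} Let $\alg B$ be an FL-algebra with distinguished elements $d_I$, indexed by the $J$-intervals, such that $d_Id_{I'}\le d_{I\cup I'}$ for consecutive $I,I'$. Define
\[
B^{\mathsf c}:=\{\bot,\top,1\}\cup\{(I,a)\mid a\le d_I\}.
\]
Here $\bot$ is least, $\top$ is greatest, pairs with the same interval are ordered as in $\alg B$, and there are no other strict comparisons. This order is a lattice. Let $1$ be the unit, let $\zr:=\bot$ be absorbing, and put $(I,a)(I',a'):=(I\cup I',aa')$ for consecutive $I,I'$. All remaining products are $\top$. This multiplication is associative. It is also residuated. We have $\bot\ld x=x\ld\top=\top$, $1\ld x=x$, and
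\begin{align*}
(I,a)\ld(I,b)&=1&&\text{if }a\le b,\\
(I,a)\ld(I\cup I',b)&=(I',(a\ld b)\land d_{I'})&&\text{if $I,I'$ are consecutive}.
\end{align*}
All other values of $\ld$ are $\bot$, and $/$ is symmetric. Since $x^2=\top$ unless $x\in\{\bot,1\}$, we obtain an algebra $\alg B^{\mathsf c}\in\cls C$.

These formulas show that an embedding of FL-algebras that respects the distinguished elements induces an embedding acting on second coordinates. Suppose that $\alg B\in\mFL$ and each $d_I$ lies in $\bo B$. Let $\bo$ and $\di$ act on second coordinates and fix the other elements. Their image is the subalgebra $(\bo\alg B)^{\mathsf c}$, so $\alg B^{\mathsf c}\in\cls{mC}$. If $\alg B$ is $\FL$-functional, then Theorem~\ref{t:criterion} represents it by embeddings $h_y\colon\alg B\to\alg L$, and these agree on the elements $d_I$. The induced embeddings form an additive representation of $\alg B^{\mathsf c}$ in $\alg L^{\mathsf c}$, since non-empty meets and joins of pairs with the same first coordinate are computed in the second coordinate.

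In $\alg A_J$, let $d_I$ be the set of segments with domain $I$ if $I$ is proper, and let $d_{(0,n]}:=\Omega$. These sets are downsets. Pair each value in the proof of Theorem~\ref{t:false} with its one-element interval. This evaluation refutes $(\mathrm E_k)$ in $\alg A_*^{\mathsf c}$. Any fewer than $k$ elements of $\alg A_*^{\mathsf c}$ involve at most $2k-2$ endpoints, so they miss one of the cut points $1,\dots,2k$. Let $J$ consist of all the other cut points. Then the given elements lie in the subalgebra $\alg A_J^{\mathsf c}$, which is $\cls C$-functional by Proposition~\ref{p:omit}.

\emph{The variety $\cls{FL_w}$.} Order the group $\mathbb Z^n$ lexicographically and let $H$ be a subgroup. Let $\alg B$ be an FL-algebra with distinguished elements $d_g$, for $g\in H$ with $g\le0$, such that $d_0=\ut$ and $d_gd_{g'}\le d_{g+g'}$. Define
\[
B^H:=\{\bot\}\cup\{(g,a)\mid g\in H,\ g\le0,\ a\le d_g\}.
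\]
Order the pairs lexicographically, put $(g,a)(g',b):=(g+g',ab)$, and let $\zr:=\bot$ be least and absorbing. The unit $(0,\ut)$ is the greatest element. We have $\bot\ld x=(0,\ut)$, $(g,a)\ld\bot=\bot$, and
\[
(g,a)\ld(g',b)=\begin{cases}(0,\ut)&\text{if }g<g',\\(g'-g,\ (a\ld b)\land d_{g'-g})&\text{otherwise,}\end{cases}
\]
and symmetrically for $/$. So $\alg B^H\in\cls{FL_w}$. If $\alg B\in\mFL$ and each $d_g$ lies in $\bo B$, then, exactly as above, $\alg B^H\in\cls{mFL_w}$, and $\alg B^H$ is $\cls{FL_w}$-functional whenever $\alg B$ is $\FL$-functional.

For an interval $I$, let $g_I\in\mathbb Z^n$ be the negative of its characteristic vector. In $\alg A_*$, put $d_{g_I}:=d_I$, $d_0:=\{\iota\}$, and $d_g:=\emptyset$ for all other $g$. Then $(\mathrm E_k)$ fails in $\alg A_*^{\mathbb Z^n}$, by the previous evaluation with each $I$ replaced by $g_I$.

Any fewer than $k$ elements lie in a subalgebra $\alg A_*^H$, where $H$ has rank less than $k$. Join cut points $i<j$ by an edge if $g_{(i,j]}\in H$. Note that $g_{(i,j]}=g_{(0,j]}-g_{(0,i]}$, where $g_{(0,0]}:=0$, and that the vectors $g_{(0,0]},\dots,g_{(0,n]}$ are affinely independent. So the edges of a spanning forest give linearly independent members of $H$. Such a forest therefore has fewer than $k$ edges, and one of the cut points $1,\dots,2k$ is isolated. Let $J$ consist of all the other cut points. Then $d_g\subseteq M_J$ for all $g\le0$ in $H$, so $\alg A_*^H=\alg A_J^H$. This algebra is $\cls{FL_w}$-functional by Proposition~\ref{p:omit}.

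\emph{The variety $\cls{CyInFL}$.} We use the twist construction of~\cite{TW06}. For an FL-algebra $\alg B$ with greatest element $\top$, order $B\times B$ by $\le$ in the first coordinate and by $\ge$ in the second. Define
\[
(a,a')(b,b'):=\big(ab,\ (b'/a)\land(b\ld a')\big),\qquad\neg(a,a'):=(a',a).
\]
This gives an algebra $\alg B^{\mathsf t}\in\cls{CyInFL}$ with unit $(\ut,\top)$, constant $\zr:=(\top,\ut)$, and residuals $x\ld x'=\neg(\neg x'\cdot x)$ and $x'/x=\neg(x\cdot\neg x')$. If $\alg B\in\mFL$, put $\bo(a,a'):=(\bo a,\di a')$ and $\di(a,a'):=(\di a,\bo a')$, so that $\alg B^{\mathsf t}\in\cls{mCyInFL}$. An additive representation of $\alg B$ in $\alg L$ that preserves $\top$ induces, coordinatewise, one of $\alg B^{\mathsf t}$ in $\alg L^{\mathsf t}$.

The injection $a\mapsto(a,\top)$ preserves $\cdot,\lor,\bo,\di$, so $(\mathrm E_k)$ fails in $(\alg A_*^{\mathsf c})^{\mathsf t}$. Any fewer than $k/2$ elements of this algebra have fewer than $k$ coordinates in total. By the first case, they lie in a subalgebra $(\alg A_J^{\mathsf c})^{\mathsf t}$ where $J$ omits a cut point. This subalgebra is $\cls{CyInFL}$-functional, since our representation of $\alg A_J^{\mathsf c}$ preserves $\top$.
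\end{proof}

By a \emph{rule} we mean a schema with a possibly empty set $T$ of inequalities as premises and an inequality $\alpha\le\beta$ as conclusion. It is \emph{sound for $\cls K$} if $T\fosc{\cls K}\alpha\le\beta$.

\begin{theorem}\label{t:main}
Let $\cls K$ be any class of FL-algebras that contains $\cls C$, $\cls{FL_w}$, or $\cls{CyInFL}$, and let $l\in\N$. No set of rules that are sound for $\cls K$ and have at most $l$ propositional variables each derives all the valid equations of $\fosc{\cls K}$, even together with the axioms of $\mFL$. In particular, neither $\fosc{\cls K}$ nor its set of valid equations is finitely axiomatizable.
\end{theorem}

\begin{proof}
Choose $k>2l$, and take the algebra given by Lemma~\ref{l:small} for a variety contained in $\cls K$. Every evaluation of at most $l$ variables in this algebra takes its values in a $\cls K$-functional subalgebra. So the algebra satisfies all the given rules, and hence everything derivable from them and the axioms of $\mFL$. But it fails $(\mathrm E_k)$, which is valid by Lemma~\ref{l:valid}.
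\end{proof}

\begin{corollary}\label{c:dichotomy}
For $S\subseteq\{\mathsf e,\mathsf c,\mathsf i,\mathsf o\}$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\FL_S$ satisfies $pq\eq qp$.
\item $\fosc{\FL_S}$ coincides with equational consequence in $\mFL_S$.
\item $\fosc{\FL_S}$ is finitely axiomatizable.
\item The valid equations of $\fosc{\FL_S}$ have an axiomatization in finitely many variables.
\end{enumerate}
\end{corollary}

\begin{proof}
The basic substructural logics with exchange have Craig interpolation, so their varieties have the superamalgamation property \cite[Chapter~5]{GJKO07}. Hence (i) implies (ii) by \cite[Corollary~4.2]{CMT24}. Clearly (ii) implies (iii), and (iii) implies (iv). Note finally that $(\mathsf c)$ and $(\mathsf i)$ together give $pq\le p\land q\le(p\land q)^2\le qp$. So if (i) fails, then $S\subseteq\{\mathsf c,\mathsf o\}$ or $S\subseteq\{\mathsf i,\mathsf o\}$. Then $\FL_S$ contains $\cls C$ or $\cls{FL_w}$, and (iv) fails by Theorem~\ref{t:main}.
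\end{proof}

\begin{example}
Consider the variety of FL-algebras defined by a knotted inequality $p^i\le p^j$, where $i\ge1$ and $j\ge0$. It contains $\cls C$ if $j\ge2$, and $\cls{FL_w}$ if $j\le1$. So Theorem~\ref{t:main} applies to all these varieties. It also applies to the varieties of involutive and of cyclic involutive FL-algebras.
\end{example}

We can now show that neither lattice connective can be admitted in Corollary~\ref{c:lambek} for FL.

\begin{corollary}\label{c:fragments}
The restrictions of $\fosc{\FL}$ to formulas without $\land$, and to formulas without $\lor$, both differ from the corresponding restrictions of consequence in $\mFL$. Neither can be axiomatized by rules in finitely many variables.
\end{corollary}

\begin{proof}
Since $(\mathrm E_k)$ does not contain $\land$, the first restriction is covered by the proof of Theorem~\ref{t:main}. For the second, obtain $\lambda',\mu_j'$ from $\lambda,\mu_j$ by replacing each $r_i\lor s_i$ with
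\[
\chi_i:=\zr/\big((r_i\ld\zr)\land(s_i\ld\zr)\big).
\]
Take a new variable $q_0$. Consider the rule with conclusion $\lambda'\le q_0\ld\zr$ whose premises are $\mu_j'\le q_0\ld\zr$, for $0\le j\le k$, and $x\ld\zr\eq\zr/x$, for each variable $x$ involved. In a cyclic involutive algebra, $\chi_i=r_i\lor s_i$ and every element has the form $q_0\ld\zr$. So the rule fails in $(\alg A_*^{\mathsf c})^{\mathsf t}$. By Lemma~\ref{l:small}, it remains only to show that it is sound for $\FL$.

Call an element $a$ of an FL-algebra \emph{cyclic} if $a\ld\zr=\zr/a$. A product of cyclic elements $a,b$ is cyclic, since
\[
ab\ld\zr=b\ld(\zr/a)=(b\ld\zr)/a=(\zr/b)/a=\zr/(ab).
\]
If $a$ is cyclic, then $acb\le\zr$ is equivalent to $ba\le c\ld\zr$. Hence, for cyclic $a$,
\begin{equation}\label{e:cyc}
arb\le\zr\ \text{ and }\ asb\le\zr\quad\Longrightarrow\quad a\cdot\big(\zr/((r\ld\zr)\land(s\ld\zr))\big)\cdot b\le\zr .
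\end{equation}
Now take a structure satisfying the premises, and let $w,w'\in W$. Since $r_i,s_i\le\chi_i$, the argument of Lemma~\ref{l:valid} gives
\[
q_0(w)\cdot p(w')\cdot\prod_{i=1}^k\big(q_i(w)\cdot x_i(w')\big)\le\zr
\]
for all choices $x_i\in\{r_i,s_i\}$. Applying~\eqref{e:cyc} successively for $i=k,\dots,1$, we may replace every $x_i$ by $\chi_i$, and then by $\bo\chi_i$. Taking the join over $w'$ yields $q_0(w)\cdot\lambda'(w)\le\zr$.
\end{proof}

\section{Concluding remarks}\label{s:concluding}

By Corollary~\ref{c:variety} and Theorem~\ref{t:main}, the one-variable fragment of first-order FL corresponds to a proper subvariety of $\mFL$, and every equational basis of this subvariety uses infinitely many variables. Theorem~\ref{t:criterion} describes its members, but we have not given a transparent infinite basis. In particular, we do not claim that the inequalities $(\mathrm E_k)$ suffice.

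Two other cases remain open. First, the proof of Theorem~\ref{t:lambek} does not accommodate contraction, which duplicates words containing several colours. We do not know whether the S5-like axioms are complete for the Lambek calculus with contraction and without lattice connectives. Second, $\alg A_*$ has a distributive lattice reduct, so these axioms are incomplete for distributive FL. The algebras produced by Theorem~\ref{t:criterion} need not be distributive, however, so our argument does not decide whether the one-variable fragment of that logic is finitely axiomatizable.

\end{document}
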